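\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\eqdef}{\overset{\mathrm{def}}{=}}
\let\wh=\widehat
\let\ve=\varepsilon
\let\ga=\gamma
\let\la=\lambda
\let\si=\sigma
\let\ka=\kappa

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the refined analyticity radius bound]
{A short proof of the refined analyticity radius bound for 3-D generalized Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Li and Zhang proved that a solution of the three dimensional generalized Navier-Stokes
equations with data in $H^\ga(\R^3)$, $\ga>\frac12$, satisfies, for small $t$,
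$$\rad(u(t))\ge\sqrt{(2\ga-1)t\bigl(|\ln t|+\ln|\ln t|+K_t\bigr)},$$
with an explicit $K_t$ that tends to infinity as $t\to0^+$. We give a short proof of their
theorem, with a smaller bound on the analytic norm. The proof uses a Fourier weight whose
logarithm is subadditive with a positive margin. A single bilinear estimate then suffices,
and neither the solution nor the Duhamel integral has to be decomposed. The same estimate
gives their theorem for data in the critical space $\dot H^{\frac12}(\R^3)$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the radius of spatial analyticity, at small times, of solutions to the
generalized Navier-Stokes system
\begin{equation*}
(GNS)\qquad\left\{\begin{array}{l}
\partial_tu-\Delta u=Q(u,u),\qquad (t,x)\in\R^+\times\R^3,\\
u|_{t=0}=u_0.
\end{array}\right.
\end{equation*}
The unknown $u$ takes values in $\R^3$, and
$$
Q^j(f,g)\eqdef\sum_{k,\ell,m=1}^3q^{j,m}_{k,\ell}(D)\partial_m(f^kg^\ell),
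$$
where each symbol $q^{j,m}_{k,\ell}(\xi)$ is a real linear combination of the functions
$\xi_n\xi_p/|\xi|^2$. The only property of $Q$ that we use, besides bilinearity, is
\begin{equation}\label{Q}
|\wh{Q(f,g)}(\xi)|\le C|\xi|\,\bigl(|\wh f|*|\wh g|\bigr)(\xi).
\end{equation}
The main example is the incompressible Navier-Stokes system, for which
$Q(u,u)=-\mathbb P\operatorname{div}(u\otimes u)$ with $\mathbb P$ the Leray projector;
see \cite[Chapter 5]{BCD}. The scaling $u\mapsto r u(r^2t,rx)$ makes $\dot H^{\frac12}$ a
critical space, and $H^\ga$ subcritical when $\ga>\frac12$. We measure analyticity by
$$
\rad(f)\eqdef\sup\bigl\{\rho\ge0:\ 1_{|\xi|\ge1}e^{\rho|\xi|}\wh f\in L^2\bigr\}.
$$

The local theory in Sobolev spaces is due to Fujita and Kato \cite{FK}. Foias and Temam
\cite{FT} proved analyticity by putting an exponential Fourier weight into the energy
estimate. Lemari\'e-Rieusset \cite{LR1,LR2} put such weights into the Duhamel formula, which
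gives a radius at least of order $\sqrt t$. Herbst and Skibsted \cite{HS} found that the radius
is in fact larger: for Navier-Stokes data in $H^\ga$ with $\frac12<\ga<\frac32$,
$$
\liminf_{t\to0^+}\frac{\rad(u(t))}{\sqrt{t|\ln t|}}\ge\sqrt{2\ga-1}.
$$
Chemin, Gallagher and Zhang \cite{CGZ} gave a short proof of this bound and extended it to a
class of semilinear parabolic systems. Li and Zhang \cite{LZ} then removed the restriction
$\ga<\frac32$ and obtained two further terms, in answer to questions raised in \cite{HS}.
Their main result reads as follows, with the convention $|\ln0|=\infty$.

\begin{thm}[Theorem 1.2 of \cite{LZ}]\label{thmLZ}
Let $\ga>\frac12$ and $u_0\in H^\ga$. For some $T_*>0$, the system $(GNS)$ has a unique solution
$u\in C([0,T_*];H^\ga)\cap L^2(]0,T_*[;\dot H^{\ga+1})$. Set
\begin{align*}
\eta(t)&\eqdef\max_{0\le\tau\le t}
\bigl\|1_{|\xi|\ge0.01t^{-1/2}}|\xi|^\ga\wh u(\tau,\xi)\bigr\|_{L^2_\xi},\\
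\beta(t)&\eqdef\min\bigl\{|\ln\eta(t)|,\ \tfrac12(\ga-\tfrac12)|\ln t|\bigr\},\\
\la(t)&\eqdef\sqrt{(2\ga-1)\bigl(|\ln t|+\ln|\ln t|\bigr)+3\beta(t)}.
\end{align*}
There is $t_0\in\,]0,T_*]$ such that, for all sufficiently small $\delta>0$ with
$\ga>\frac12+2\delta$ and all $t\in\,]0,t_0]$,
\begin{equation}\label{LZbound}
\bigl\|e^{\la(t)\sqrt t|D|}u(t)\bigr\|_{\dot H^{\frac12+\delta}}
\le Ct^{-\frac12(\ga+\delta-\frac12)}|\ln t|^{\frac12(\ga-\frac12)}e^{\frac34\beta(t)}.
\end{equation}
In particular $\rad(u(t))\ge\la(t)\sqrt t$ on $]0,t_0]$.
\end{thm}

In \cite{LZ} the data are also assumed to be divergence free; we shall not need this.
Recently W.-X.~Li, Nguyen and Zhang \cite{LNZ} obtained an upper bound on the radius that matches
the leading term, for the scalar model $Q(u,u)=|D|(u^2)$ and data with power-law Fourier
transform. For the lower bound they appeal to the argument of \cite{LZ}. That model satisfies
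\eqref{Q}, so everything below applies to it as well.

Our aim is a short proof of Theorem \ref{thmLZ}. It yields a somewhat stronger statement, in which
the radius depends only on the Fourier tail of the initial datum,
$$
\omega(J)\eqdef\bigl\|1_{|\xi|\ge J}|\xi|^\ga\wh{u_0}\bigr\|_{L^2}.
$$

\begin{thm}\label{thm1}
Let $\ga>\frac12$, $\si\eqdef\min\{\ga-\frac12,\frac12\}$ and $u_0\in H^\ga$, and let $u$ be the
local solution of $(GNS)$. Let $K$ be a function on $]0,e^{-1}]$ such that, for some constant $A$,
\begin{equation}\label{adm}
0\le K(t)\le A|\ln t|\qquad\text{and}\qquad\lim_{t\to0^+}e^{\frac14K(t)}\omega(t^{-\frac12})=0.
\end{equation}
Set $\la(t)\eqdef\sqrt{(2\ga-1)(|\ln t|+\ln|\ln t|)+K(t)}$. Then
\begin{equation}\label{main}
\bigl\|e^{\la(t)\sqrt t|D|}u(t)\bigr\|_{H^{\frac12+\si}}
=o\Bigl(\bigl(|\ln t|/t\bigr)^{\frac\si2}\Bigr)\qquad\text{as }t\to0^+.
\end{equation}
\end{thm}

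\begin{rmk}
Theorem \ref{thmLZ} is the case $K=3\beta$, and we obtain it with $C=1$ and with $t_0$
independent of $\delta$. Condition \eqref{adm} also allows one to replace the factor $3$ by any
number in $[0,4[$, and the cut-off $\frac12(\ga-\frac12)|\ln t|$ in $\beta$ by any positive
multiple of $|\ln t|$.
\end{rmk}

Here is the idea of the proof. Fix the time $T$ at which the radius is to be estimated, and put
$a=\la(T)/(2\sqrt T)$, so that the desired radius is $2aT$. The weight used in \cite{LZ} is
$e^{2at|\xi|-a^2t}$, the limiting case of the weights of \cite{CGZ}. It reduces the dissipation to
$(|\xi|-a)^2$, which vanishes on a sphere, and it makes each product cost a factor $e^{a^2t}$.
In \cite{LZ} these losses are handled by splitting both factors and their product in frequency,
splitting the time integral, and coupling the resulting estimates with bounds on the $H^\ga$ tail
of the solution.

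Multiplying that weight by the constant $e^{a^2T}$ turns the loss in the product into a gain. The
price is a factor $e^{a^2T}$ on the initial datum, which only its high frequencies can afford. We
therefore lower the price at low frequencies, and use the weight $e^{\Phi}$ with
$$
\Phi(t,\xi)=2at|\xi|+(T-t)\min\bigl\{\ve a^2+2a|\xi|,\ a^2\bigr\}.
$$
This function is still subadditive in $\xi$, with a margin $\ve a^2(T-t)$, and the margin makes
up for the missing dissipation. The usual Fujita-Kato estimate then applies to the whole solution
at once. In the weighted estimates, the $H^\ga$ regularity is used only to bound the initial datum.

The same weight gives the second theorem of \cite{LZ}, on critical data.

\begin{thm}\label{thm2}
Let $u_0\in\dot H^{\frac12}$ and $\delta\in\,]0,1[$. For some $T_*>0$, the system $(GNS)$ has a unique
solution $u\in C([0,T_*];\dot H^{\frac12})\cap L^2(]0,T_*[;\dot H^{\frac32})$. Set
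$$
\zeta(t)\eqdef\max_{0\le\tau\le t}\bigl\|1_{|\xi|\ge t^{-1/4}}|\xi|^{\frac12}\wh u(\tau,\xi)\bigr\|_{L^2_\xi},
\qquad\la(t)\eqdef\sqrt{3\min\{|\ln\zeta(t)|,|\ln t|\}}.
$$
Then $\la(t)\to\infty$ as $t\to0^+$, and there is $t_1\in\,]0,T_*]$ such that for $t\in\,]0,t_1]$,
\begin{equation}\label{crit}
\bigl\|e^{\la(t)\sqrt t|D|}u(t)\bigr\|_{\dot H^{\frac12+\delta}}
\le 2e^2t^{-\frac\delta4}\|u_0\|_{\dot H^{\frac12}}
+2t^{-\frac\delta2}\la(t)e^{\frac14\la^2(t)}\zeta(t).
\end{equation}
\end{thm}

Since $\la\le100e^{10^{-4}\la^2}$, this contains Theorem 1.3 of \cite{LZ}.

\begin{rmk}
Several ingredients are borrowed. Taking absolute values of Fourier transforms in the weighted
Duhamel formula is the method of \cite{LR2}. Letting $\la$ grow while tracking the factor
$e^{\la^2/4}$ is the idea of \cite{HS}. Phases that are linear in $t$ up to a fixed final time,
combined with the Sobolev product law, come from \cite{CGZ}, whose scheme we follow. From \cite{LZ}
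we take the observation that the high frequency tail governs the radius, and the frequency
thresholds of order $\la T^{-\frac12}$ and $T^{-\frac14}$. For the interaction of two high
frequencies, the use of the time factor to offset the loss of dissipation also appears there, in
Lemma 2.2. What we add is the truncated phase $\Phi$ and the pointwise inequality \eqref{key},
which covers all interactions at once.
\end{rmk}

We close the introduction with our conventions and the one product estimate that we quote.

\medskip
\noindent{\bf Notations:}
\begin{itemize}
\item We write $\|f\|_{\dot H^r}=\||\xi|^r\wh f\|_{L^2}$ and
$\|f\|_{H^r}=\|\langle\xi\rangle^r\wh f\|_{L^2}$, where $\langle\xi\rangle=(1+|\xi|^2)^{\frac12}$.
For a Banach space $B$, $L^p_T(B)$ stands for $L^p(]0,T[;B)$.
\item $X\lesssim Y$ means $X\le CY$, with $C$ depending at most on $Q$, on the Sobolev
exponents and on $A$.
\item We set $\cB(f,g)(t)\eqdef\int_0^te^{(t-s)\Delta}Q(f,g)(s)\,ds$, so that $(GNS)$ reads
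$u=e^{t\Delta}u_0+\cB(u,u)$. The Picard iterates are
\begin{equation}\label{picard}
u_1\eqdef e^{t\Delta}u_0,\qquad u_{n+1}\eqdef u_1+\cB(u_n,u_n).
\end{equation}
\item The Sobolev product law in $\R^3$ (see \cite[Corollary 2.55]{BCD}) states that
\begin{equation}\label{product}
\|fg\|_{\dot H^{2r-\frac32}}\lesssim\|f\|_{\dot H^r}\|g\|_{\dot H^r}\qquad\text{for }0<r<\tfrac32.
\end{equation}
\end{itemize}

\section{The subcritical case: $\ga>\frac12$}

In this section we prove Theorems \ref{thm1} and \ref{thmLZ}. Given $T>0$, $a>0$ and
$\ve\in\,]0,1]$, we define, for $0\le t\le T$,
\begin{equation}\label{phase}
\mu(\xi)\eqdef\min\bigl\{\ve a^2+2a|\xi|,\ a^2\bigr\},\qquad
\Phi(t,\xi)\eqdef2at|\xi|+(T-t)\mu(\xi).
\end{equation}
Thus $\Phi(0,\xi)=T\mu(\xi)$ and $\Phi(T,\xi)=2aT|\xi|$. The dissipation left over by the weight is
\begin{equation}\label{d}
d(\xi)\eqdef|\xi|^2-\partial_t\Phi(t,\xi)=\min\bigl\{|\xi|^2+\ve a^2,\ (|\xi|-a)^2\bigr\}\ge0.
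\end{equation}
To a vector field $f(t,x)$ we associate the scalar function $f_\Phi$ given by
$\wh{f_\Phi}(t,\xi)\eqdef e^{\Phi(t,\xi)}|\wh f(t,\xi)|$. For the first iterate this is
\begin{equation}\label{linear}
\wh{(u_1)_\Phi}(t,\xi)=e^{T\mu(\xi)-td(\xi)}|\wh{u_0}(\xi)|.
\end{equation}

\begin{lem}\label{lem}
For $0\le s\le t\le T$ and $\xi,\xi'\in\R^3$,
\begin{equation}\label{key}
\Phi(t,\xi)-(t-s)|\xi|^2\le\Phi(s,\xi-\xi')+\Phi(s,\xi')-\frac\ve3(t-s)\bigl(a^2+|\xi|^2\bigr).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{d}, the left-hand side equals $\Phi(s,\xi)-(t-s)d(\xi)$. The functions $|\xi|$ and
$\mu(\xi)-\ve a^2=\min\{2a|\xi|,(1-\ve)a^2\}$ are subadditive, so
$$
\Phi(s,\xi)\le\Phi(s,\xi-\xi')+\Phi(s,\xi')-\ve a^2(T-s).
$$
As $T-s\ge t-s$, it remains to check that $d(\xi)+\ve a^2\ge\frac\ve3(a^2+|\xi|^2)$. This is clear
if $d(\xi)=|\xi|^2+\ve a^2$. If $d(\xi)=(|\xi|-a)^2$, it follows from
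$a^2+|\xi|^2\le2(|\xi|-a)^2+3a^2$.
\end{proof}

The next proposition is the only weighted nonlinear estimate in the paper.

\begin{prop}\label{propB}
Let $0<\si<1$. For $0\le t\le T$, with a constant independent of $T$, $a$ and $\ve$,
\begin{equation}\label{bilinear}
\|\cB(f,g)_\Phi(t)\|_{\dot H^{\frac12+\si}}\lesssim
\int_0^t\frac{e^{-\frac\ve3a^2(t-s)}}{(\ve(t-s))^{1-\frac\si2}}
\|f_\Phi(s)\|_{\dot H^{\frac12+\si}}\|g_\Phi(s)\|_{\dot H^{\frac12+\si}}\,ds.
\end{equation}
\end{prop}

\begin{proof}
Write $h=\frac\ve3(t-s)$. By \eqref{Q} and \eqref{key},
$$
e^{\Phi(t,\xi)}|\wh{\cB(f,g)}(t,\xi)|\lesssim
\int_0^te^{-ha^2}|\xi|e^{-h|\xi|^2}\bigl(\wh{f_\Phi}*\wh{g_\Phi}\bigr)(s,\xi)\,ds.
$$
We multiply by $|\xi|^{\frac12+\si}$ and use
$|\xi|^{\frac32+\si}e^{-h|\xi|^2}\le h^{\frac\si2-1}|\xi|^{2\si-\frac12}$.
Minkowski's inequality gives
$$
\|\cB(f,g)_\Phi(t)\|_{\dot H^{\frac12+\si}}\lesssim
\int_0^te^{-ha^2}h^{\frac\si2-1}\|f_\Phi(s)g_\Phi(s)\|_{\dot H^{2\si-\frac12}}\,ds,
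$$
and \eqref{product} with $r=\frac12+\si$ concludes the proof.
\end{proof}

For the rest of this section, $\ka\eqdef\ga-\frac12$ and $\si=\min\{\ka,\frac12\}$. The following
local existence result is classical. We recall its proof because we need the convergence of the
iterates.

\begin{prop}\label{propLWP}
Let $u_0\in H^\ga$. For some $T_*>0$, the system $(GNS)$ has a unique solution $u$ in
$C([0,T_*];H^\ga)\cap L^2(]0,T_*[;\dot H^{\ga+1})$, and the iterates \eqref{picard} converge to $u$
in this space.
\end{prop}

\begin{proof}
For $T\le1$, let $E_T$ be this space on $[0,T]$, with the norm
$\|f\|_{L^\infty_T(H^\ga)}+\|f\|_{L^2_T(H^{\ga+1})}$. The energy estimate for the heat equation gives
$$
\|u_1\|_{E_T}\lesssim\|u_0\|_{H^\ga},\qquad
\|\cB(f,g)\|_{E_T}\lesssim\|Q(f,g)\|_{L^2_T(H^{\ga-1})}.
$$
From \eqref{Q}, the bound
$\langle\xi\rangle^\ga\lesssim\langle\xi-\xi'\rangle^\ga+\langle\xi'\rangle^\ga$ and Young's inequality,
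$$
\|Q(f,g)\|_{H^{\ga-1}}\lesssim\|f\|_{H^\ga}\|\wh g\|_{L^1}+\|g\|_{H^\ga}\|\wh f\|_{L^1}.
$$
Since $\ga+1-\frac\si2>\frac32$, we have
$\|\wh f\|_{L^1}\lesssim\|f\|_{H^{\ga+1-\si/2}}\le\|f\|_{H^\ga}^{\si/2}\|f\|_{H^{\ga+1}}^{1-\si/2}$.
H\"older's inequality in time now yields
$$
\|\cB(f,g)\|_{E_T}\lesssim T^{\frac\si4}\|f\|_{E_T}\|g\|_{E_T}.
$$
Hence, for small $T_*$, the map $f\mapsto u_1+\cB(f,f)$ is a contraction of the ball
$\|f\|_{E_{T_*}}\le2\|u_1\|_{E_{T_*}}$. The same estimate, applied to the difference of two solutions
on consecutive short intervals, gives uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $T\le\min\{T_*,e^{-1}\}$ be small, and write $L=|\ln T|$ and $\la=\la(T)$, so that
$2\ka L\le\la^2\le(4\ka+A)L$. In \eqref{phase} we take
$$
a\eqdef\frac{\la}{2\sqrt T},\qquad\ve\eqdef\frac{\si}{3(4\ka+A)}.
$$
Then $\ve$ is independent of $T$, $a^2$ is comparable to $L/T$, and
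\begin{equation}\label{sizes}
e^{a^2T}=(L/T)^{\frac\ka2}e^{\frac14K(T)}\lesssim a^\ka e^{\frac14K(T)},\qquad
e^{3\ve a^2T}\le T^{-\frac\si4}.
\end{equation}
We estimate the iterates in the norm
$$
\|f\|_{X_T}\eqdef\sup_{0\le t\le T}\|f_\Phi(t)\|_{\dot H^{\frac12+\si}}.
$$

\smallskip
\noindent{\bf Step 1.} The linear term.

\smallskip
We have $\mu(\xi)\le3\ve a^2$ for $|\xi|<\ve a$. For $|\xi|\ge\ve a$ we use $\mu(\xi)\le a^2$ and
$|\xi|^{\frac12+\si}\le(\ve a)^{\si-\ka}|\xi|^\ga$. Since $d\ge0$, formula \eqref{linear} gives
$$
\|u_1\|_{X_T}\le e^{3\ve a^2T}\|u_0\|_{H^\ga}+e^{a^2T}(\ve a)^{\si-\ka}\omega(\ve a).
$$
For small $T$ we have $\ve a\ge T^{-\frac12}$, because $\la\to\infty$. Therefore, by \eqref{sizes}
and \eqref{adm},
\begin{equation}\label{small}
a^{-\si}\|u_1\|_{X_T}\lesssim T^{\frac\si4}\|u_0\|_{H^\ga}+e^{\frac14K(T)}\omega(T^{-\frac12})
\longrightarrow0\qquad\text{as }T\to0^+.
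\end{equation}

\smallskip
\noindent{\bf Step 2.} The iteration.

\smallskip
The kernel in \eqref{bilinear} satisfies
$$
\int_0^\infty(\ve\tau)^{\frac\si2-1}e^{-\frac\ve3a^2\tau}\,d\tau
=3^{\frac\si2}\,\Gamma\bigl(\tfrac\si2\bigr)\,\ve^{-1}a^{-\si}.
$$
So there is a constant $C_0$, independent of $T$ and $n$, such that
$$
\|u_{n+1}\|_{X_T}\le\|u_1\|_{X_T}+C_0a^{-\si}\|u_n\|_{X_T}^2.
$$
By \eqref{small}, $4C_0a^{-\si}\|u_1\|_{X_T}\le1$ for all small $T$. Induction then gives
$\|u_n\|_{X_T}\le2\|u_1\|_{X_T}$ for every $n$. Now $\Phi(T,\xi)=\la\sqrt T|\xi|$, and
$u_n(T)\to u(T)$ in $H^\ga$ by Proposition \ref{propLWP}. Fatou's lemma and \eqref{small} yield
$$
\bigl\|e^{\la\sqrt T|D|}u(T)\bigr\|_{\dot H^{\frac12+\si}}\le2\|u_1\|_{X_T}=o(a^\si).
$$
Finally $\la\sqrt T\to0$, so the frequencies $|\xi|\le1$ contribute at most
$C\|u(T)\|_{H^\ga}=O(1)$ to the inhomogeneous norm. Since $a^2$ is comparable to $L/T$, this proves
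\eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmLZ}]
Existence and uniqueness are given by Proposition \ref{propLWP}. We check \eqref{adm} for
$K=3\beta$ (extended by zero beyond $T_*$). The first condition holds with $A=\frac32\ka$.
Since $u$ is continuous with values in $H^\ga$,
$$
\omega(t^{-\frac12})\le\eta(t)\le\omega(0.01t^{-\frac12})+\max_{0\le\tau\le t}\|u(\tau)-u_0\|_{H^\ga}
\longrightarrow0\qquad\text{as }t\to0^+.
$$
Once $\eta(t)\le1$, the definition of $\beta$ gives $e^{\beta(t)}\eta(t)\le1$. Hence
$e^{\frac34\beta(t)}\omega(t^{-\frac12})\le\eta(t)^{\frac14}\to0$, which is the second condition.
By \eqref{main} there is $t_0\le\min\{T_*,e^{-1}\}$ such that, for all $t\in\,]0,t_0]$ and all
$\delta\in\,]0,\si]$,
$$
\bigl\|e^{\la(t)\sqrt t|D|}u(t)\bigr\|_{\dot H^{\frac12+\delta}}\le\bigl(|\ln t|/t\bigr)^{\frac\si2}
\le t^{-\frac\delta2}\bigl(|\ln t|/t\bigr)^{\frac\ka2}e^{\frac34\beta(t)}.
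$$
This is \eqref{LZbound} with $C=1$.
\end{proof}

\begin{rmk}
The smallness of $\delta$ can be dropped. If $K$ satisfies \eqref{adm}, so does $K+1$, and
for small $t$ this change increases $\la(t)\sqrt t$ by an amount $\rho$ with
$(t/|\ln t|)^{\frac12}\lesssim\rho\le1$. As
$\langle\xi\rangle^{\ka-\si}e^{-\rho|\xi|}\lesssim\rho^{\si-\ka}$, the bound \eqref{main} for $K+1$ gives
$$
\bigl\|e^{\la(t)\sqrt t|D|}u(t)\bigr\|_{H^\ga}=o\Bigl(\bigl(|\ln t|/t\bigr)^{\frac12(\ga-\frac12)}\Bigr).
$$
So \eqref{LZbound} holds for all $\delta\in[0,\ga-\frac12]$, with a single $t_0$.
\end{rmk}

\section{The critical case: $\ga=\frac12$}

For critical data we keep the phase \eqref{phase} and Proposition \ref{propB}. We only add the
usual power of $t$ to the norm, and let $\ve$ depend on $T$.

\begin{proof}[Proof of Theorem \ref{thm2}]
The argument has three steps.

\smallskip
\noindent{\bf Step 1.} The local solution.

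\smallskip
This is the Fujita-Kato theorem, which we recall from \cite[Chapter 5]{BCD}. The space
$F_T\eqdef C([0,T];\dot H^{\frac12})\cap L^2_T(\dot H^{\frac32})$ embeds in $L^4_T(\dot H^1)$ by
interpolation, uniformly in $T$. The energy estimate for the heat equation, \eqref{Q}, and
\eqref{product} with $r=1$ give $u_1\in F_T$ and
$$
\|\cB(f,g)\|_{F_T}\lesssim\|Q(f,g)\|_{L^2_T(\dot H^{-\frac12})}
\lesssim\|f\|_{L^4_T(\dot H^1)}\|g\|_{L^4_T(\dot H^1)}.
$$
Since $\|u_1\|_{L^4_T(\dot H^1)}\to0$ as $T\to0^+$, for small $T_*$ the iterates \eqref{picard}
converge to a solution $u$ in $L^4_{T_*}(\dot H^1)$, and hence in $F_{T_*}$. The same estimate on
consecutive short intervals gives uniqueness. By continuity of $u$ in $\dot H^{\frac12}$,
$$
\zeta(t)\le\bigl\|1_{|\xi|\ge t^{-1/4}}|\xi|^{\frac12}\wh{u_0}\bigr\|_{L^2}
+\max_{0\le\tau\le t}\|u(\tau)-u_0\|_{\dot H^{\frac12}}\longrightarrow0,
$$
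so $\la(t)\to\infty$ as $t\to0^+$.

\smallskip
\noindent{\bf Step 2.} The linear term.

\smallskip
Write $\la=\la(T)$. Since $\la^2\le3|\ln T|$, for small $T$ we have $2\le\la\le T^{-\frac14}$, and
also $\zeta(T)\le e^{-\la^2/3}$. In \eqref{phase} we take $a=\la/(2\sqrt T)$ and $\ve=4\la^{-2}$, so
that $\ve a^2T=1$, and we use the norm
$$
\|f\|_{Y_T}\eqdef\sup_{0<t\le T}t^{\frac\delta2}\|f_\Phi(t)\|_{\dot H^{\frac12+\delta}}.
$$
In view of \eqref{linear}, we have to bound
$m(t,\xi)\eqdef(\sqrt t|\xi|)^\delta e^{T\mu(\xi)-td(\xi)}$ for $t\le T$. If $|\xi|<T^{-\frac14}$, then
$T\mu(\xi)\le1+\la T^{\frac14}\le2$, so $m\le e^2T^{\frac\delta4}$. For arbitrary $\xi$, formula
\eqref{d} gives $|\xi|\le a+\sqrt{d(\xi)}$. Using $\la\ge2$, $\delta<1$ and $T\mu\le\la^2/4$, we get
$$
m(t,\xi)\le\Bigl(\frac\la2+\sqrt{td(\xi)}\Bigr)e^{-td(\xi)}e^{\frac{\la^2}4}\le\la e^{\frac{\la^2}4}.
$$
Consequently
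\begin{equation}\label{critlin}
\|u_1\|_{Y_T}\le e^2T^{\frac\delta4}\|u_0\|_{\dot H^{\frac12}}+\la e^{\frac{\la^2}4}\zeta(T).
\end{equation}

\smallskip
\noindent{\bf Step 3.} The iteration.

\smallskip
We apply \eqref{bilinear} with $\si=\delta$ and bound the exponential by $1$. The quantity
$t^{\frac\delta2}\int_0^t(t-s)^{\frac\delta2-1}s^{-\delta}\,ds$ is a finite constant, and
$\ve^{\frac\delta2-1}\le\la^2$. Hence
$$
\|u_{n+1}\|_{Y_T}\le\|u_1\|_{Y_T}+C_1\la^2\|u_n\|_{Y_T}^2,
$$
with $C_1$ independent of $T$ and $n$. By \eqref{critlin},
$$
\la^2\|u_1\|_{Y_T}\le3e^2|\ln T|\,T^{\frac\delta4}\|u_0\|_{\dot H^{\frac12}}+\la^3e^{-\frac{\la^2}{12}}
\longrightarrow0\qquad\text{as }T\to0^+.
$$
So $4C_1\la^2\|u_1\|_{Y_T}\le1$ for all small $T$, and induction gives
$\|u_n\|_{Y_T}\le2\|u_1\|_{Y_T}$ for every $n$. Since $u_n(T)\to u(T)$ in $\dot H^{\frac12}$, Fatou's
lemma yields
$$
T^{\frac\delta2}\bigl\|e^{\la\sqrt T|D|}u(T)\bigr\|_{\dot H^{\frac12+\delta}}\le2\|u_1\|_{Y_T}.
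$$
Together with \eqref{critlin}, this is \eqref{crit}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, {\it Fourier Analysis and Nonlinear Partial
Differential Equations}, Grundlehren der mathematischen Wissenschaften, {\bf 343}, Springer, 2011.

\bibitem{CGZ} J.-Y. Chemin, I. Gallagher and P. Zhang, On the radius of analyticity of solutions to
semi-linear parabolic systems, {\it Math. Res. Lett.}, {\bf 27} (2020), 1631--1643.

\bibitem{FT} C. Foias and R. Temam, Gevrey class regularity for the solutions of the Navier-Stokes
equations, {\it J. Funct. Anal.}, {\bf 87} (1989), 359--369.

\bibitem{FK} H. Fujita and T. Kato, On the Navier-Stokes initial value problem I,
{\it Arch. Ration. Mech. Anal.}, {\bf 16} (1964), 269--315.

\bibitem{HS} I. Herbst and E. Skibsted, Analyticity estimates for the Navier-Stokes equations,
{\it Adv. Math.}, {\bf 228} (2011), 1990--2033.

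\bibitem{LR1} P.-G. Lemari\'e-Rieusset, Une remarque sur l'analyticit\'e des solutions milds des
\'equations de Navier-Stokes dans $\R^3$, {\it C. R. Acad. Sci. Paris}, {\bf 330} (2000), 183--186.

\bibitem{LR2} P.-G. Lemari\'e-Rieusset, {\it The Navier-Stokes Problem in the 21st Century},
CRC Press, Boca Raton, FL, 2016.

\bibitem{LZ} D. Li and P. Zhang, On the refined analyticity radius of 3-D generalized Navier-Stokes
equations, arXiv:2406.10865.

\bibitem{LNZ} W.-X. Li, Q.-H. Nguyen and P. Zhang, Sharp instantaneous analyticity radius for a
three-dimensional cheap Navier-Stokes model, arXiv:2612.49930.

\end{thebibliography}

\end{document}
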